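\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide,amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ve}{\varepsilon}
\newcommand{\sech}{\operatorname{sech}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\step}[2]{\medskip\noindent\underline{Step #1:} #2\par\smallskip}

\title{A short proof of local decay in KdV type equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Mu\~noz and Ponce showed that small solutions of KdV and of its
perturbations, if bounded in $L^1\cap H^1$, tend to zero in $H^1$ on the
region $|x|\lesssim t^{1/2}/\log t$. We derive this from a single
conservation law whose flux is pointwise coercive. For KdV no smallness is
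needed. Their theorem also asserts a global in time Kato smoothing estimate,
which their argument yields only with a decaying factor in time. For KdV we
prove it as stated, by showing that the solutions in question are
reflectionless.
\end{abstract}

\maketitle

\section{Introduction and main results}

We study real solutions of
\begin{equation}\label{gKdV}
u_t+\partial_x\big(u_{xx}+f(u)\big)=0,\qquad (t,x)\in\R\times\R,
\end{equation}
where $f(s)=s^2+f_2(s)$, with $f_2\in C^2(\R)$ and $f_2(s)=o(s^2)$ as $s\to0$.
The choice $f_2=0$ gives the Korteweg--de Vries (KdV) equation, and
$f_2(s)=\mu s^3$ gives the Gardner equation. Our standing assumption is
\begin{equation}\label{H}
u\in C(\R:H^1(\R)),\qquad
\sup_{t\in\R}\big(\|u(t)\|_{L^1}+\|u(t)\|_{H^1}\big)<\infty .
\end{equation}
Solitons satisfy \eqref{H}, and they travel away from the origin. The standing
breathers of the Gardner equation satisfy it too and do not travel, so local
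decay requires some further restriction when $f_2\neq0$.

For $C>0$ and $|t|\ge2$, let $I(t):=\{|x|<C|t|^{1/2}/\log|t|\}$. The main
theorem of Mu\~noz and Ponce \cite[Theorem 1.5]{MP} states that a solution of
KdV which satisfies \eqref{H} and is small in $H^1$ obeys
\begin{equation}\label{decay}
\lim_{t\to\pm\infty}\|u(t)\|_{H^1(I(t))}=0
\end{equation}
and, for every $c_0>0$,
\begin{equation}\label{Kato}
\int_2^\infty\!\!\int_\R e^{-c_0|x|}\,(u^2+u_x^2+u_{xx}^2)\,dx\,dt<\infty .
\end{equation}
It follows that no soliton or breather stays inside $I(t)$. Their Theorem 1.6
makes the same assertions for $f_2\ne0$. Later, M\'endez, Mu\~noz, Poblete and
Pozo \cite{MMPP} removed the $L^1$ bound, at the price of obtaining decay only
along a sequence of times; see also the survey \cite{Mu}.

We call a solution $u\in C(\R:H^1)$ \emph{strong} if
$u\in L^2_xL^\infty_T$ and $u_{xx}\in L^\infty_xL^2_T$ for every $T>0$, where
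the subscript $T$ refers to $t\in[-T,T]$. These are the maximal function and
smoothing bounds in the Cauchy theory of Kenig, Ponce and Vega \cite{KPV}, on
which \cite{MP} is based. Let $S$ be the closure of the range of $u$. By
\eqref{H}, it is a compact interval containing $0$.

\begin{thm}[Local decay]\label{T1}
Let $u$ be a strong solution of \eqref{gKdV} satisfying \eqref{H}, and assume
that $f>0$ on $S\setminus\{0\}$. Let $\la:[2,\infty)\to[1,\infty)$ be locally
Lipschitz, with
\begin{equation}\label{lambda}
\int_2^\infty\big(\la'(t)^2+\la(t)^{-3}\big)\,dt<\infty .
\end{equation}
Then
\begin{equation}\label{wKato}
\int_2^\infty\frac1{\la(t)}\int_\R\sech^2\Big(\frac x{\la(t)}\Big)
(u^2+u_x^2+u_{xx}^2)\,dx\,dt<\infty
\end{equation}
and
\begin{equation}\label{decay2}
\lim_{t\to\pm\infty}\|u(t)\|_{H^1(|x|<\la(|t|))}=0 .
\end{equation}
\end{thm}

\begin{rem}
The sign condition on $f$ always holds for KdV. For general $f_2$ it holds
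when $\sup_t\|u(t)\|_{H^1}$ is small, by Sobolev's inequality. The function
$\la(t)=Ct^{1/2}/\log t$ is admissible for every $C\geq1$. Thus
Theorem \ref{T1} gives \eqref{decay} in both theorems of \cite{MP}. It also
excludes solitons and breathers from $I(t)$, since such a structure would keep
a fixed amount of $H^1$ norm there. In particular, a time periodic solution
satisfying the hypotheses is zero.
\end{rem}

\begin{rem}\label{gap}
In \cite{MP}, estimate \eqref{Kato} is obtained by taking $\la$ constant in
bounds of the type \eqref{wKato}. That step is not justified. The first virial
identity there contains the term $\la^{-3}\int\psi'''(x/\la)u\,dx$, which is
estimated by a multiple of $\la^{-5/2}$, and this is not integrable in time
when $\la$ is constant. What the argument of \cite{MP} does establish is
contained in Theorem \ref{T1}.
\end{rem}

Estimate \eqref{Kato} therefore needs a proof of its own. Our second result
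supplies one for KdV.

\begin{thm}[The KdV case]\label{T2}
Let $f(s)=s^2$, and let $u$ be any distributional solution of \eqref{gKdV}
satisfying \eqref{H}. Put $K:=\sup|u|$ and $P:=u_{xx}+u^2$. Then $u(t)$ is of
class $C^2$ for each $t$, and everywhere
\begin{equation}\label{point}
u\geq0,\qquad \tfrac23u^2\le P\le 2Ku,\qquad u_x^2\le uP,\qquad |u_{xx}|\le P .
\end{equation}
Moreover, \eqref{decay} and \eqref{Kato} hold.
\end{thm}

\begin{rem}
Theorem \ref{T2} contains every assertion of \cite[Theorem 1.5]{MP}, with no
smallness assumption. For $f_2\ne0$ we do \emph{not} prove \eqref{Kato}, only
the weighted form \eqref{wKato}. In view of Remark \ref{gap}, that part of
\cite[Theorem 1.6]{MP} appears to be open.
\end{rem}

The proof in \cite{MP} treats the densities of the mean, the mass and the
energy in turn. It uses three virial identities, five weights and two auxiliary
sequences of times, and each stage relies on the space-time bounds of the
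earlier ones. We combine the three densities \emph{before} localizing. With
suitable coefficients the flux dominates $u^2+u_x^2+u_{xx}^2$ at every point,
so one identity, tested against $\tanh$ and against its derivative, proves
Theorem \ref{T1}. The dilating weight, and the use of a localized weight to
pass from averaged decay to decay, are taken from \cite{MP}. The local mass law
is Kato's \cite{Ka}, and we write it and the energy law as Tao does
\cite{Tao}. Adding a multiple of the mass to the energy to gain a sign is a
device of Martel and Merle \cite{MM}.

Theorem \ref{T2} rests on the observation that the $L^1$ bound leaves no room
for radiation: it forces the reflection coefficient to vanish. We have not
found this in the literature; Friederich \cite{Fr} characterizes multi-solitons
by a different condition of non-dispersion. The other ingredients are
classical, and we include their proofs. They are the evolution law of the
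scattering data \cite{GGKM} and Marchenko's representation of reflectionless
potentials \cite{Ma}, for which we follow Hur, McBride and Remling \cite{HMR}.

Theorem \ref{T1} is proved in Section 2 and Theorem \ref{T2} in Section 3. The
two sections are independent. Since $u(-t,-x)$ also solves \eqref{gKdV}, we
prove decay only as $t\to+\infty$. A superscript $\ve$ denotes convolution in
$x$ with a standard nonnegative mollifier.

\section{Proof of Theorem \ref{T1}}

Implicit constants may depend on $f$, $S$ and the bound in \eqref{H}. Let
$G(s):=\int_0^sf$ and $D:=u^2+u_x^2+u_{xx}^2$.

\step{1}{A conservation law with coercive flux.}

For regular solutions,
\begin{align*}
\partial_tu+\partial_x^3u&=-\partial_xf(u),\\
\partial_t(u^2)+\partial_x^3(u^2)&=\partial_x\big(3u_x^2+2G(u)-2uf(u)\big),\\
\partial_t\big(u_x^2-2G(u)\big)+\partial_x^3(u_x^2)
&=\partial_x\big(2u_{xx}^2+(u_{xx}+f(u))^2-2f'(u)u_x^2\big).
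\end{align*}
The second line is \eqref{gKdV} multiplied by $2u$. For the third, put
$v=u_{xx}+f(u)$, so that $u_t=-v_x$. Then
$\partial_t(u_x^2-2G(u))=\partial_x(2u_xu_t+v^2)$ and
$2u_xu_t=2u_{xx}^2-(u_x^2)_{xx}-2f'(u)u_x^2$. Hence, for any constants $a$ and
$\gamma$,
\begin{equation}\label{law}
\partial_t(h-\gamma u)+\partial_x^3(u_x^2+au^2-\gamma u)
=\partial_x\big(j+\gamma f(u)\big),
\end{equation}
where
\begin{align*}
h&:=u_x^2-2G(u)+au^2,\\
j&:=2u_{xx}^2+(u_{xx}+f(u))^2+(3a-2f'(u))u_x^2+2a\big(G(u)-uf(u)\big).
\end{align*}
On $S$ the function $f(s)$ is comparable to $s^2$, and
$|G(s)|+|sf(s)|\lesssim s^2$. Fix $a$ so large that $as^2-2G(s)\ge s^2$ and
$3a-2f'(s)\ge1$ on $S$. Then fix $\beta$ so large that
$\beta f(s)+2a(G(s)-sf(s))\geq s^2$ on $S$. We obtain the pointwise bounds
\begin{equation}\label{coer}
u^2+u_x^2\le h\lesssim u^2+u_x^2,\qquad |j|\lesssim D,\qquad
j+\beta f(u)\ge D .
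\end{equation}

Write $y:=x/\la(t)$ and $N(t):=\int\sech^2(y)\,D\,dx$.

\begin{lem}\label{L}
Let $\psi\in\{\tanh,\sech^2\}$ and $\gamma\in\{0,\beta\}$. Then
$\int\psi(y)(h-\gamma u)\,dx$ is bounded and locally absolutely continuous in
$t$, and
\[
\frac d{dt}\int\psi(y)(h-\gamma u)\,dx
=-\frac1\la\int\psi'(y)\big(j+\gamma f(u)\big)dx
+O\Big(\la^{-3}+|\la'|\sqrt{N/\la}\Big).
\]
\end{lem}

\begin{proof}
Boundedness follows from \eqref{H}. By \eqref{law}, the error term equals
\[
\frac1{\la^3}\int\psi'''(y)(u_x^2+au^2-\gamma u)\,dx
-\frac{\la'}{\la}\int y\psi'(y)(h-\gamma u)\,dx .
\]
The first integral is bounded by \eqref{H}. In the second,
$|\psi'|\le2\sech^2$ and $|h-\gamma u|\lesssim(1+|u_x|)D^{1/2}$. By the
Cauchy--Schwarz inequality it is at most a multiple of
\[
N^{1/2}\Big(\int y^2\sech^2(y)(1+u_x^2)\,dx\Big)^{1/2}\lesssim(N\la)^{1/2}.
\]

It remains to justify this use of \eqref{law} for strong solutions. The terms
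containing $\gamma$ come from \eqref{gKdV} itself, and $u$, $f(u)$ are bounded
in $L^1$. For the other terms, apply the computation to $u^\ve$, which solves
\eqref{gKdV} with right side $g=f'(u^\ve)u^\ve_x-(f'(u)u_x)^\ve$. After an
integration by parts, $g$ contributes
$O\big(\iint(|u^\ve|+|u^\ve_x|+|u_{xx}^\ve|)|g|\,dx\,dt\big)$ on $[2,T]$. Since
$u^\ve\to u$ uniformly and in $L^2_xL^\infty_T$, and $u^\ve_x\to u_x$ in
$L^2_xL^2_T$, both terms of $g$ tend to $f'(u)u_x$ in
$L^2_xL^2_T\cap L^1_xL^2_T$. As $u^\ve_{xx}$ is bounded in $L^\infty_xL^2_T$,
this contribution tends to zero. The remaining terms converge because
$u^\ve\to u$ in $C([2,T]:H^1)$ and $u^\ve_{xx}\to u_{xx}$ in
$L^2(\sech^2(y)\,dx\,dt)$.
\end{proof}

\step{2}{The space-time bound.}

Let $\mathcal I(t):=\int\tanh(y)(h-\beta u)\,dx$. Lemma \ref{L},
\eqref{coer} and Young's inequality give
\[
\mathcal I'\le-\frac N{2\la}+C\big(\la^{-3}+\la'^2\big).
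\]
Since $\mathcal I$ is bounded, \eqref{lambda} yields
$\int_2^\infty N/\la\,dt<\infty$. This is \eqref{wKato}.

\step{3}{End of the proof.}

Let $\mathcal J(t):=\int\sech^2(y)\,h\,dx$. Lemma \ref{L} with $\gamma=0$ gives
$|\mathcal J'|\lesssim N/\la+\la^{-3}+\la'^2$, which is integrable. So
$\mathcal J$ has a limit at $+\infty$. Now $0\le\mathcal J\lesssim N$, whence
$\int_2^\infty\mathcal J/\la\,dt<\infty$. On the other hand
$\la(t)\le\la(2)+t^{1/2}\|\la'\|_{L^2}$, so $\int_2^\infty dt/\la=\infty$. The
limit is therefore zero, and \eqref{decay2} follows from $h\ge u^2+u_x^2$.
\qed

\section{Proof of Theorem \ref{T2}}

Set $q:=-u/3$, so that $q_t=-q_{xxx}+3(q^2)_x$. We use the Jost solutions of a
real potential $q\in L^1$ (see e.g. \cite{DT}). For $z\neq0$ with
$\pm\Re z\le0$, the function $y_\pm(x,z)$ is the solution of
\[
y''=(q+z^2)y,\qquad e^{-zx}(y,y')\to(1,z)\quad\text{as }x\to\pm\infty .
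\]
The function $m=e^{-zx}y_+$ is obtained by iterating
\begin{equation}\label{Volt}
m(x)=1+\int_x^\infty\frac{e^{2z(\xi-x)}-1}{2z}\,q(\xi)m(\xi)\,d\xi,
\end{equation}
and $y_-$ is obtained symmetrically. The iteration shows that $y_\pm,y_\pm'$
are continuous in $(x,z)$ and holomorphic for $\pm\Re z<0$. For $z=ik$ with
$k>0$, it also shows that $q\mapsto y_\pm$ is continuous from $L^1$ to
$W^{1,\infty}$ and bounded on bounded sets. For such $z$ define the Wronskian
\[
b:=y_+y_-'-y_+'y_- .
\]
It is independent of $x$, and up to a nonzero factor it is the reflection
coefficient. We write $b(t,k)$ for its value at the potential $q(t)$.

\step{1}{The evolution law $b(t,k)=e^{-8ik^3t}\,b(0,k)$.}

If $\tilde q$ is a second potential, integrating
$(\tilde y_+y_-'-\tilde y_+'y_-)'=(q-\tilde q)\tilde y_+y_-$ over $\R$ gives
\begin{equation}\label{diff}
\tilde b-b=\int(\tilde q-q)\,\tilde y_+y_-\,dx .
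\end{equation}
So the derivative of $b$ with respect to $q\in L^1$ is $p:=y_+y_-$. The
function $y_+'y_-'+k^2p$ has derivative $qp'$ and tends to $\pm ikb$ at
$\pm\infty$. Hence $\int qp'=2ikb$. If $q\in W^{3,1}$, then
$p'''=4(q-k^2)p'+2q'p$, and therefore
\[
-\int q'''p=\int qp'''=3\int q^2p'-8ik^3b .
\]
We apply this to $q^\ve$, which belongs to $C^1(\R:W^{3,1})$ by the equation
and \eqref{H}. Denoting the corresponding objects by $b_\ve$ and $p_\ve$, we get
\[
\frac{d b_\ve}{dt}=\int q^\ve_t\,p_\ve
=-8ik^3b_\ve+3\int\big((q^\ve)^2-(q^2)^\ve\big)\,p_\ve' .
\]
By \eqref{H}, the last integral is $O(\ve)$ uniformly in $t$. Since
$q^\ve(t)\to q(t)$ in $L^1$ for each $t$, the evolution law follows.

\step{2}{There is no reflection.}

Comparing $q$ with the zero potential in \eqref{diff} gives
$b=\int q\,e^{2ikx}m\,dx$. By \eqref{Volt},
\[
b(t,k)=\sum_{n\ge0}\frac1{(2ik)^n}\int_{x_0<\dots<x_n}e^{2ikx_0}
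\prod_{l=1}^n\big(e^{2ik(x_l-x_{l-1})}-1\big)\prod_{l=0}^nq(t,x_l)\,dx_l .
\]
In the $n$-th term, the oscillatory factor is a sum of $2^n$ exponentials
$\pm e^{ik\xi}$, with $\xi$ real and independent of $k$. Let $0<k_1<k_2$ and
$t>0$. The phase $8k^3t+k\xi$ has second derivative at least $48k_1t$ on
$[k_1,k_2]$, so van der Corput's lemma \cite[Ch.~VIII, \S1.2]{St} gives
\[
\Big|\int_{k_1}^{k_2}e^{i(8k^3t+k\xi)}k^{-n}\,dk\Big|
\le C(k_1t)^{-1/2}k_1^{-n},
\]
with $C$ an absolute constant. Together with Step 1, this yields
\[
\Big|\int_{k_1}^{k_2}b(0,k)\,dk\Big|
=\Big|\int_{k_1}^{k_2}e^{8ik^3t}\,b(t,k)\,dk\Big|
\le\frac{C}{(k_1t)^{1/2}}\sum_{n\ge0}
\frac{\|q(t)\|_{L^1}^{n+1}}{k_1^n\,(n+1)!}.
\]
By \eqref{H}, the right side tends to zero as $t\to\infty$. As $k_1,k_2$ are
arbitrary and $b(0,\cdot)$ is continuous, $b(0,\cdot)=0$. Hence $b(t,k)=0$ for
all $t\in\R$ and $k>0$.

\step{3}{The pointwise inequalities.}

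Fix $t$, and let $R^2:=K/3$, so that $|q|\le R^2$. Define
$M(x,z):=y_\pm'/y_\pm$ for $\pm\Re z\le0$ and $z\notin[-R,R]$. We check that
the denominators do not vanish.

If $\Im z>0$, the identity $(\Im y'\bar y)'=\Im(z^2)|y|^2$ and the asymptotics
at $\pm\infty$ give $\Im(y_\pm'\bar y_\pm)>0$. So $y_\pm\ne0$ and $\Im M>0$.
The case $\Im z<0$ follows by conjugation. If $z$ is real and $|z|>R$, then
$y_\pm$ is real, convex where it is positive, and tends to $0^+$ at
$\pm\infty$, so it has no zero.

By Step 2, the two definitions of $M$ agree on the imaginary axis. By Morera's
theorem, $M(x,\cdot)$ is holomorphic off $[-R,R]$. Also $M-z=m'/m\to0$ as
$z\to-\infty$, by \eqref{Volt}. The Herglotz representation theorem now gives a
finite positive measure $\sigma^x$ on $[-R,R]$ such that, for $|z|>R$,
\[
M(x,z)=z+\int\frac{d\sigma^x(s)}{s-z}
=z-\sum_{n\ge0}\frac{\sigma_n(x)}{z^{n+1}},
\qquad \sigma_n(x):=\int s^n\,d\sigma^x(s).
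\]
The $\sigma_n$ are Cauchy integrals of $M$ over $|z|=R+1$, so they are $C^1$ in
$x$. Comparing coefficients in the Riccati equation $M_x+M^2=q+z^2$, we find
$q=-2\sigma_0$, $\sigma_0'=-2\sigma_1$ and $\sigma_1'=\sigma_0^2-2\sigma_2$.
That is,
\[
u=6\sigma_0,\qquad u_x=-12\sigma_1,\qquad
u_{xx}=24\sigma_2-\tfrac13u^2,\qquad P=24\sigma_2+\tfrac23u^2 .
\]
Now \eqref{point} follows from $\sigma_0\geq0$,
$0\le\sigma_2\le R^2\sigma_0$ and $\sigma_1^2\le\sigma_0\sigma_2$.

\step{4}{End of the proof.}

Let $w(t,x):=\int_{-\infty}^xu(t,\xi)\,d\xi$. By \eqref{point}, $P$ is bounded
in $L^1\cap L^\infty$, so the equation $u_t=-P_x$ gives $w_t=-P$. Thus $w$ is
Lipschitz, nonincreasing in $t$, and $0\le w\le\sup_t\|u(t)\|_{L^1}$. For
almost every $x$, \eqref{point} then gives
\[
\int_\R(u^2+u_x^2+u_{xx}^2)\,dt
\le\big(\tfrac32+K+2K^2\big)\int_\R P\,dt
\le\big(\tfrac32+K+2K^2\big)\sup_t\|u(t)\|_{L^1}.
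\]
Multiplying by $e^{-c_0|x|}$ and integrating in $x$ proves \eqref{Kato}.

Finally, for every $c\in\R$ we have
$w_t+cw_x\le cu-\frac23u^2\le\frac38c^2$ almost everywhere. Since $w$ is
Lipschitz, this can be integrated along any segment of speed $c$, as in the
Hopf--Lax formula. The segments from $(t/2,0)$ to $(t,\ell)$ and from
$(t,-\ell)$ to $(2t,0)$ give
\[
\int_{-\ell}^{\ell}u(t,x)\,dx=w(t,\ell)-w(t,-\ell)
\le w(t/2,0)-w(2t,0)+\frac{9\ell^2}{8t}.
\]
The bounded monotone function $w(\cdot,0)$ has a limit at $+\infty$, so the
right side tends to zero whenever $\ell=o(t^{1/2})$. Since
$u^2+u_x^2\le(K+2K^2)u$ by \eqref{point}, this proves \eqref{decay}. \qed

\end{document}
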